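\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\hl}{\hat{\lambda}}
\newcommand{\hs}{\hat{\sigma}}
\newenvironment{proof}{\par\noindent{\bf Proof.} }{\hfill$\Box$\par\medskip}

\title{Optimal bounds for the condition number of the total least squares problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately the condition number of the total least squares (TLS) problem $Ax\approx b$ can be estimated from partial spectral information. Jia and Li estimated it within a factor of four from all the singular values of $[A\ b]$ and the last entries of all its right singular vectors. We obtain the factor $\sqrt2$ from the solution $x$, three singular values and one singular vector. This constant cannot be lowered by using any fixed number of further singular values and right singular vectors from the lower end. If only singular values and $\|x\|$ are used, we show that no constant factor is possible. For any number of smallest singular values we find the exact range of the condition number and the exact worst-case ratio of its endpoints, whose supremum for given $\|x\|$ is $(1+\|x\|^2)^{1/4}$. We also give bounds for truncated and multidimensional TLS problems that differ by a factor of at most two.
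\end{abstract}

\noindent{\bf Keywords:} total least squares, condition number, singular value decomposition, interlacing.

\noindent{\bf AMS subject classification:} 65F35, 15A12, 15A18.

\section{Introduction}

Let $A\in\R^{m\times n}$ with $m>n$, and let $b\in\R^m$. The TLS problem \cite{GV} is
\begin{equation}\label{tls}
\min\|[E\ r]\|_F\quad\text{subject to}\quad (A+E)x=b-r\ \text{ for some }x\in\R^n,
\end{equation}
and the vector $x$ belonging to the minimizer is the TLS solution. Its absolute condition number $\kappa$ is the norm of the derivative of $[A\ b]\mapsto x$, with the Frobenius norm on the data and the 2-norm on the solution. The relative condition number is $\kappa\|[A\ b]\|_F/\|x\|$.

Formulas for $\kappa$ in terms of Kronecker products appear in \cite{LJ,ZLWQ}. Baboulin and Gratton \cite{BG} expressed $\kappa$ through the singular value decompositions (SVDs) of $A$ and $[A\ b]$. Jia and Li \cite{JL11,JL13} removed the need for the first SVD and proved two kinds of bounds. Those of the first kind always differ by a factor of less than four, but need all the singular values of $[A\ b]$ and a component of every right singular vector. Those of the second kind need only a few singular values, but their ratio is unbounded.

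Later work has supplied other compact formulas and statistical estimates \cite{DWX,WLY}, and has treated truncated \cite{GTI} and multidimensional \cite{MZW,ZMW} problems. To our knowledge, four has remained the best uniform factor for explicit two-sided bounds, and it has not been known whether a few singular values can give any uniform factor.

We answer this question and find the best factors. Let $\hs_i$ and $\sigma_i$ be the singular values of $A$ and $[A\ b]$ in decreasing order, and let $\hat v_i$ be the right singular vectors of $A$.

Our first and main result is that, for $n\ge2$,
\begin{equation}\label{intro}
\max\{\kappa_0,\kappa_1\}\le\kappa\le\sqrt{\kappa_0^2+\kappa_1^2}\le\sqrt2\,\max\{\kappa_0,\kappa_1\},
\end{equation}
where
\begin{align*}
\kappa_0^2&=\frac{1+\|x\|^2}{\hs_n^2-\sigma_{n+1}^2}
+\frac{2\sigma_{n+1}^2\bigl(1+\|x\|^2-(\hat v_n^Tx)^2\bigr)}{(\hs_n^2-\sigma_{n+1}^2)^2},\\
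\kappa_1^2&=\frac{(1+\|x\|^2)(\hs_{n-1}^2+\sigma_{n+1}^2)}{(\hs_{n-1}^2-\sigma_{n+1}^2)^2}.
\end{align*}
Thus the factor four becomes $\sqrt2$, and a full SVD is no longer required. We prove that $\sqrt2$ is optimal even if all singular values and right singular vectors of both matrices are known, apart from those with index one or two.

Secondly, we show that the singular vector in (\ref{intro}) cannot be dispensed with. We derive a scalar equation for $\kappa$ that contains singular values only. From it we obtain the exact range of $\kappa$ given $\|x\|$ and any number of the smallest singular values. The ratio of the endpoints is at most $(1+\|x\|^2)^{1/4}$, and this cannot be improved. Finally, we extend the bounds based on the full SVD to every truncation level and every number of right-hand sides.

Section 2 fixes notation and recalls the known formulas. Section 3 derives the scalar equation, and Section 4 contains the bounds. Examples are given in Section 5 and concluding remarks in Section 6. The Appendix constructs TLS problems with prescribed data.

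We write $\|\cdot\|$ for the 2-norm, $e_i$ for a coordinate vector, $G^\dagger$ for the Moore--Penrose inverse and $\otimes$ for the Kronecker product. The relation $W\succeq W'$ means that $W-W'$ is positive semidefinite.

\section{Preliminaries}

Let $\hat V=[\hat v_1,\dots,\hat v_n]$ and $V=[v_1,\dots,v_{n+1}]$ hold the right singular vectors of $A$ and $[A\ b]$, and let $V_{11}$ be the leading $n\times n$ block of $V$. Except in Section 4.3 we assume, as in \cite{JL11}, that
\begin{equation}\label{generic}
0<\sigma_{n+1}<\hs_n .
\end{equation}
Then $x$ is unique and $v_{n+1}=\pm\alpha[x^T\ {-1}]^T$ with $\alpha=(1+\|x\|^2)^{-1/2}$ \cite{GV}. The last row of $V$ is denoted by $[\beta_1,\dots,\beta_n,\mp\alpha]$. We set
\[
\Theta=1+\|x\|^2,\quad \mu=\frac{\kappa^2}{\Theta},\quad \gamma=2\sigma_{n+1}^2,\quad
\lambda_i=\sigma_i^2-\sigma_{n+1}^2,\quad \hl_i=\hs_i^2-\sigma_{n+1}^2 .
\]
The singular values interlace, so
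\begin{equation}\label{list}
\lambda_1\ge\hl_1\ge\lambda_2\ge\dots\ge\lambda_n\ge\hl_n>0 .
\end{equation}
The function
\[
\phi(u)=\frac{u^2}{u+\gamma}=u-\gamma+\frac{\gamma^2}{u+\gamma}
\]
is increasing and convex on $(0,\infty)$, and $1/\phi(u)=1/u+\gamma/u^2$. Put $s_i=\phi(\lambda_i)^{-1/2}$, $\hat s_i=\phi(\hl_i)^{-1/2}$, $S=\diag(s_i)$, $\Lambda=\diag(\lambda_i)$ and $\hat\Lambda=\diag(\hl_i)$.

The following formulas are proved in \cite[Theorem 5 and its proof]{JL11}; see also \cite{BG,JL13}.

\begin{theorem}\label{known}
Let $P=A^TA-\sigma_{n+1}^2I$. Then $P=V_{11}\Lambda V_{11}^T$ and
\[
\mu=\Bigl\|P^{-1}+\gamma P^{-1}\Bigl(I-\frac{xx^T}{\Theta}\Bigr)P^{-1}\Bigr\|=\|V_{11}^{-T}S\|^2 .
\]
\end{theorem}

We also need a standard fact. If $W\succeq0$ is partitioned into two diagonal blocks $W_{11}$ and $W_{22}$, then
\begin{equation}\label{blocks}
\max\{\|W_{11}\|,\|W_{22}\|\}\le\|W\|\le\|W_{11}\|+\|W_{22}\| .
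\end{equation}
Indeed, writing $W=[Y_1\ Y_2]^T[Y_1\ Y_2]$ gives $\|W\|=\|Y_1Y_1^T+Y_2Y_2^T\|$.

\section{Computable formulas for the TLS condition number}

We begin with a secular equation of the classical type \cite{Golub}. Define the \emph{weights} $w_i=\beta_i^2/\alpha^2$ and the vector $z=(\beta_1,\dots,\beta_n)^T/\alpha$.

\begin{lemma}\label{secular}
We have $\mu=\|S(I+zz^T)S\|\ge s_n^2$. For $0<\nu<\phi(\lambda_n)$, the number
\begin{equation}\label{N}
N(\nu)=1-\sum_{i=1}^n\frac{w_i\,\nu}{\phi(\lambda_i)-\nu}
\end{equation}
has the same sign as $1-\mu\nu$. Moreover,
\begin{equation}\label{f}
f(t):=\prod_{i=1}^n\frac{1-t/\hl_i}{1-t/\lambda_i}=1-\sum_{i=1}^n\frac{w_i\,t}{\lambda_i-t},
\qquad
\Theta=1+\sum_{i=1}^nw_i=\prod_{i=1}^n\frac{\lambda_i}{\hl_i}.
\end{equation}
\end{lemma}

\begin{proof}
Since $V$ is orthogonal, $V_{11}^TV_{11}=I-\alpha^2zz^T$ and $\alpha^2(1+\|z\|^2)=1$. Hence $(V_{11}^TV_{11})^{-1}=I+zz^T$, and Theorem \ref{known} gives the first claim.

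The matrix $I-\nu S(I+zz^T)S$ has smallest eigenvalue $1-\mu\nu$. It is congruent to $D-\nu zz^T$, where $D=\diag(\phi(\lambda_i)-\nu)$ is positive definite. The smallest eigenvalue of $D-\nu zz^T$ has the sign of $1-\nu z^TD^{-1}z=N(\nu)$.

Finally, $P-tI=V_{11}(\Lambda-tI-tzz^T)V_{11}^T$. Taking determinants and dividing by their values at $t=0$ proves the identity for $f$. Letting $t\to\infty$ gives the product formula for $\Theta$.
\end{proof}

The singular vectors can now be eliminated. For $0<t<\lambda_n$ define
\[
t'=\frac{\gamma t}{t+\gamma},\qquad h_t(u)=\frac{u-t}{u+t'},\qquad
\Psi(t)=1+\Bigl(1+\frac t\gamma\Bigr)\prod_{i=1}^n\frac{h_t(\hl_i)}{h_t(\lambda_i)} .
\]

\begin{theorem}\label{exact}
There is a number $t_*\in[\hl_n,\lambda_n]$ such that $\Psi(t)$ has the sign of $t_*-t$ for all $0<t<\lambda_n$, and
\[
\kappa^2=\Theta/\phi(t_*) .
\]
Thus $t_*$ is the only zero of $\Psi$ in $(0,\lambda_n)$ if there is one, and $t_*=\lambda_n$ otherwise.
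\end{theorem}

\begin{proof}
Define $t_*$ by $\phi(t_*)=1/\mu$. Since $\mu\ge s_n^2$, we have $t_*\le\lambda_n$. Fix $t\in(0,\lambda_n)$ and let $\nu=\phi(t)$. Then $\nu=t-t'$ and $\gamma\nu=tt'$, so $\phi(u)-\nu=(u-t)(u+t')/(u+\gamma)$. This yields
\[
\frac{\nu}{\phi(u)-\nu}=\frac{t}{t+t'}\cdot\frac{t}{u-t}+\frac{t'}{t+t'}\cdot\frac{-t'}{u+t'} .
\]
Put $u=\lambda_i$, multiply by $w_i$ and sum. By (\ref{f}) and $t/t'=1+t/\gamma$,
\[
N(\phi(t))=\frac{tf(t)+t'f(-t')}{t+t'}=\frac{t'f(-t')}{t+t'}\,\Psi(t).
\]
As $f(-t')>0$, Lemma \ref{secular} shows that $\Psi(t)$ has the sign of $1-\mu\phi(t)$, which is that of $t_*-t$. Since $\Psi(t)>1$ for $t<\hl_n$, we get $t_*\ge\hl_n$.
\end{proof}

{\bf Remark.} Given the data used in the factor-four bounds of \cite[Theorem 7]{JL11}, one evaluation of (\ref{N}) takes $O(n)$ operations. Bisection therefore gives $\kappa$ to any accuracy. The real difficulty is to do without a full SVD, and we turn to it next.

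\section{Bounds on the TLS condition number}

\subsection{Sharp bounds based on a few singular values and vectors of $A$}

Let $\xi=\hat V^Tx$. For a positive diagonal matrix $D$ and a vector $y$ with $\|y\|\le\|x\|$, define
\[
\MM(D,y)=D^{-1}+\gamma D^{-1}\Bigl(I-\frac{yy^T}{\Theta}\Bigr)D^{-1} .
\]
Theorem \ref{known} says that $\mu=\|\MM(\hat\Lambda,\xi)\|$. Fix $1\le p\le n-1$, and suppose we know only
\begin{equation}\label{data1}
\sigma_{n+1},\qquad \|x\|,\qquad \hs_p,\dots,\hs_n,\qquad \xi_{p+1},\dots,\xi_n .
\end{equation}
With $\eta=(\|x\|^2-\sum_{i>p}\xi_i^2)^{1/2}$, these data determine
\begin{align*}
\mu_p&=\bigl\|\MM\bigl(\diag(\hl_{p+1},\dots,\hl_n),(\xi_{p+1},\dots,\xi_n)^T\bigr)\bigr\|,\\
\bar\mu_p&=\bigl\|\MM\bigl(\diag(\hl_p,\dots,\hl_n),(\eta,\xi_{p+1},\dots,\xi_n)^T\bigr)\bigr\| .
\end{align*}

\begin{theorem}\label{main}
For $1\le p\le n-1$,
\begin{equation}\label{mainineq}
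\max\{\mu_p,\hat s_p^2\}\ \le\ \frac{\kappa^2}{\Theta}\ \le\ \bar\mu_p\ \le\ \mu_p+\frac{\gamma}{\hl_p^2}\ \le\ 2\max\{\mu_p,\hat s_p^2\}.
\end{equation}
If $p\ge2$, the first two inequalities describe the exact range. Among $m\times n$ problems with the data (\ref{data1}), $\kappa^2/\Theta$ has infimum $\max\{\mu_p,\hat s_p^2\}$ and maximum $\bar\mu_p$, and takes every value between them.
\end{theorem}

\begin{proof}
Write $M=\MM(\hat\Lambda,\xi)$, and let $\bar M$ be the matrix defining $\bar\mu_p$. The matrix defining $\mu_p$ is a principal submatrix of $M$, so $\mu\ge\mu_p$. Each of $M$ and $\bar M$ is a diagonal matrix with entries $\hat s_i^2$ minus a positive semidefinite matrix of rank at most one. By interlacing, $\mu$ and $\bar\mu_p$ are both at least $\hat s_{n-1}^2\ge\hat s_p^2$.

For the second inequality, note that
\begin{equation}\label{congr}
\hat\Lambda(\bar\mu_pI-M)\hat\Lambda=\diag\Bigl(\hl_i^2\bigl(\bar\mu_p-1/\phi(\hl_i)\bigr)\Bigr)+\frac\gamma\Theta\,\xi\xi^T .
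\end{equation}
Let $M'$ be obtained from $M$ by replacing $\hl_1,\dots,\hl_{p-1}$ with $\hl_p$. An orthogonal transformation of the first $p$ coordinates turns $M'$ into $\diag(\hat s_p^2I_{p-1},\bar M)$. Hence $\|M'\|=\bar\mu_p$, and the right-hand side of (\ref{congr}) is positive semidefinite after this replacement. For $u\ge\hl_p$, the function $u^2(\bar\mu_p-1/\phi(u))$ is a product of two nonnegative increasing functions. Restoring the original $\hl_i$ therefore keeps (\ref{congr}) positive semidefinite, and $\mu\le\bar\mu_p$.

Next, $\bar M-\hl_p^{-1}I\succeq0$. Its first diagonal entry is at most $\gamma/\hl_p^2$, and the complementary diagonal block has norm $\mu_p-\hl_p^{-1}$. Now (\ref{blocks}) gives the third inequality. The fourth follows from $\gamma/\hl_p^2\le\hat s_p^2$.

Let $p\ge2$. By Lemma \ref{realize1} in the Appendix, for each $\ell\ge\hl_p$ there is a problem with the data (\ref{data1}) and
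\[
\hl_1=\ell,\quad \xi_1=\eta,\quad \hl_2=\dots=\hl_p,\quad \xi_2=\dots=\xi_p=0 .
\]
Its value of $\mu$ is continuous in $\ell$ and equals $\bar\mu_p$ at $\ell=\hl_p$. As $\ell\to\infty$, the first row and column of $M$ tend to zero, so $\mu\to\max\{\mu_p,\hat s_p^2\}$.
\end{proof}

For $p=n-1$ we have $\Theta\mu_p=\kappa_0^2$ and $\Theta\hat s_p^2=\kappa_1^2$, so (\ref{mainineq}) contains (\ref{intro}). The bound $\kappa\ge\kappa_1$ is due to Jia and Li \cite[Theorem 8]{JL11}, and $\kappa_0$ strengthens their other lower bound $(\Theta/\hl_n)^{1/2}$.

{\bf Remark.} Since $\mu_{n-1}\ge1/\hl_n$ and $\hl_{n-1}\ge\lambda_n$, we also obtain
\begin{equation}\label{asym}
\kappa_0\le\kappa\le\kappa_0\sqrt{1+\gamma\hl_n/\lambda_n^2}.
\end{equation}
So $\kappa_0$ is asymptotically exact when $\hs_n$ approaches $\sigma_{n+1}$ and $\sigma_n$ does not.

The next theorem shows that further singular values and vectors, from either matrix, cannot improve the constant.

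\begin{theorem}\label{optimal}
Let $m>n\ge3$ and $c<\sqrt2$. There are two $m\times n$ TLS problems that share
\[
x,\qquad \hat V,\qquad \hs_2,\dots,\hs_n,\qquad \sigma_3,\dots,\sigma_{n+1},\qquad v_3,\dots,v_{n+1},
\]
and whose condition numbers have a ratio greater than $c$.
\end{theorem}

\begin{proof}
For small $\varepsilon>0$ and $\ell\in\{1,\varepsilon^{-1}\}$, apply Lemma \ref{realize1} with
\[
P=\diag\bigl(\ell,(1-\varepsilon)I_{n-2},\varepsilon^2\bigr),\qquad
x=\varepsilon^{-1}e_1+\varepsilon^{-3}e_n,\qquad \gamma=\varepsilon^{-3}.
\]
The two problems share $x$, $\hat V=I$, $\hs_2,\dots,\hs_n$, $\sigma_{n+1}$ and $v_{n+1}$, and $\Theta=1+\varepsilon^{-2}+\varepsilon^{-6}$.

The $\lambda_i$ are the eigenvalues of $P(I+xx^T)$. Of these, $n-2$ equal $1-\varepsilon$, and the corresponding right singular vectors of $[A\ b]$ are $e_2,\dots,e_{n-1}$. The other two have product $\ell\varepsilon^2\Theta\ge\ell\varepsilon^{-4}$ and sum $\ell+\ell\varepsilon^{-2}+\varepsilon^2+\varepsilon^{-4}$. Each is at least the product divided by the sum, and hence at least
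\[
(1+\varepsilon^2+\varepsilon^4+\varepsilon^6)^{-1}>1-\varepsilon .
\]
They are therefore $\lambda_1$ and $\lambda_2$, and the problems share all the listed data.

As $\varepsilon\to0$, the block of $\MM(P,x)/\gamma$ on the coordinates $2,\dots,n-1$ tends to $I_{n-2}$. It is decoupled from the block on the coordinates $1,n$, which tends to
\[
\begin{bmatrix}1&-1\\-1&1\end{bmatrix}\ \text{ if }\ell=1,\qquad
\begin{bmatrix}0&0\\0&1\end{bmatrix}\ \text{ if }\ell=\varepsilon^{-1}.
\]
Thus $\mu/\gamma$ tends to $2$ for the first problem and to $1$ for the second.
\end{proof}

\subsection{Optimal bounds based on a few singular values of $A$ and $[A\ b]$}

Fix $2\le p\le n$, and suppose now that we know only
\begin{equation}\label{data2}
\sigma_{n+1},\qquad\|x\|,\qquad\sigma_p,\hs_p,\dots,\sigma_n,\hs_n .
\end{equation}
A sequence ordered as in (\ref{list}), of any even length, will be called a \emph{list}. By Lemma \ref{realize2} in the Appendix, every list $\LL$ belongs to a TLS problem with the given $\sigma_{n+1}$. By Theorem \ref{exact}, the list determines $\mu$, and we write $\mu(\LL)$ for this value. Inserting a pair $\lambda_i=\hl_i$ ahead of the last pair changes neither $\Psi$ nor $\mu(\LL)$.

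By (\ref{f}), the data determine
\[
R:=\Theta\prod_{i\ge p}\frac{\hl_i}{\lambda_i}=\prod_{i<p}\frac{\lambda_i}{\hl_i}\ge1 .
\]
For $\ell\ge\lambda_p$ define
\[
\LL^+=(\lambda_p,\hl_p,\dots,\lambda_n,\hl_n),\qquad
\LL_\ell=(R\ell,\ell,\lambda_p,\hl_p,\dots,\lambda_n,\hl_n).
\]
Put $\LL^-=\LL_{\lambda_p}$ and $\mu^\pm=\mu(\LL^\pm)$. Both numbers are found from the equation of Theorem \ref{exact}, at a cost of $O(n-p+1)$ operations per evaluation.

\begin{lemma}\label{weights}
Let $w_p^+,\dots,w_n^+$ be weights for $\LL^+$, let $R>1$, and put $\tau_i=(\ell-\lambda_i)/(R\ell-\lambda_i)\in[0,1)$. Then $\LL_\ell$ has the weights
\[
R\tau_iw_i^+\ \text{ at }\lambda_i\quad(p\le i\le n),\qquad
R-1+R\sum_{i\ge p}(1-\tau_i)w_i^+\ \text{ at }R\ell .
\]
\end{lemma}

\begin{proof}
Let $f^+$ be the function (\ref{f}) of $\LL^+$. That of $\LL_\ell$ is $f^+(t)(1-t/\ell)/(1-t/(R\ell))$. It equals one at zero, is bounded at infinity and has only simple poles. Comparing residues, the weight at $\lambda_i$ is multiplied by $(1-\lambda_i/\ell)/(1-\lambda_i/(R\ell))=R\tau_i$. The weight at $R\ell$ is $(R-1)f^+(R\ell)$, which is the stated expression.
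\end{proof}

\begin{theorem}\label{range}
For $2\le p\le n$,
\[
\Theta\mu^-\le\kappa^2\le\Theta\mu^+ .
\]
Among $m\times n$ problems with the data (\ref{data2}), $\kappa^2$ has minimum $\Theta\mu^-$ and supremum $\Theta\mu^+$, and takes every value between them.
\end{theorem}

\begin{proof}
Let $\Psi^\pm$ and $t_*^\pm$ belong to $\LL^\pm$. All of $t_*$, $t_*^+$ and $t_*^-$ lie in $[\hl_n,\lambda_n]$. For $\hl_n<t<\lambda_n$ we have $\Psi^+(t)-1<0$ and
\[
\Psi(t)-1=(\Psi^+(t)-1)\prod_{i<p}\frac{h_t(\hl_i)}{h_t(\lambda_i)},\qquad
\Psi^-(t)-1=(\Psi^+(t)-1)\frac{h_t(\lambda_p)}{h_t(R\lambda_p)} .
\]
The function
\[
\frac{d}{dv}\log h_t(e^v)=\frac{t}{e^v-t}+\frac{t'}{e^v+t'}
\]
is positive and decreasing for $v\ge\log\lambda_p$. The intervals $[\log\hl_i,\log\lambda_i]$, $i<p$, lie in this half-line, have disjoint interiors and have total length $\log R$. The integral of the function over their union is therefore between zero and its integral over $[\log\lambda_p,\log(R\lambda_p)]$. That is,
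\[
\frac{h_t(\lambda_p)}{h_t(R\lambda_p)}\le\prod_{i<p}\frac{h_t(\hl_i)}{h_t(\lambda_i)}\le1 .
\]
Hence $\Psi^+(t)\le\Psi(t)\le\Psi^-(t)$. Theorem \ref{exact} gives $t_*^+\le t_*\le t_*^-$, so $\mu^-\le\mu\le\mu^+$.

If $R=1$, the two bounds coincide. Otherwise, insert $p-2$ pairs $(\lambda_p,\lambda_p)$ after the first pair of $\LL_\ell$. This produces an $m\times n$ problem with the data (\ref{data2}) and $\mu=\mu(\LL_\ell)$. By Lemmas \ref{secular} and \ref{weights}, $\mu(\LL_\ell)$ is continuous for $\ell\ge\lambda_p$, and it equals $\mu^-$ at $\ell=\lambda_p$. As $\ell\to\infty$, we have $R\tau_i\to1$ and $1/\phi(R\ell)\to0$, while the weight at $R\ell$ stays bounded. Thus the matrix $S(I+zz^T)S$ of $\LL_\ell$ tends to that of $\LL^+$ bordered by zeros, and $\mu(\LL_\ell)\to\mu^+$.
\end{proof}

For $p=n$ the endpoints are explicit.

\begin{corollary}\label{three}
Let $n\ge2$ and $\rho=\sigma_{n+1}/\sigma_n$. The best bounds in terms of $\sigma_{n+1}$, $\hs_n$, $\sigma_n$ and $\|x\|$ are
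\begin{equation}\label{threeineq}
\max\Bigl\{\Theta s_n^2,\ \frac{\Theta}{\hl_n}+\frac{\gamma}{\hl_n^2}\Bigr\}
\le\kappa^2\le\frac{1+\rho^2}{1-\rho^2}\cdot\frac{1+\|x\|^2}{\hs_n^2-\sigma_{n+1}^2}.
\end{equation}
\end{corollary}

\begin{proof}
The list $\LL^+$ has the single weight $\lambda_n/\hl_n-1$. Hence $\mu^+=s_n^2\lambda_n/\hl_n=(1+\gamma/\lambda_n)/\hl_n$. The list $\LL^-$ has weight $0$ at $\lambda_n$ and weight $\Theta-1$ at $R\lambda_n=\Theta\hl_n$. Hence $\mu^-=\max\{s_n^2,\Theta/\phi(\Theta\hl_n)\}$.
\end{proof}

{\bf Remark.} The upper bound in \cite[Theorem 10]{JL11} has $1+31\rho^2$ in place of $1+\rho^2$ and assumes $\alpha\le\frac12$. Since $\hl_n\le\lambda_n$, the upper bound in (\ref{threeineq}) is also at most $\Theta\hat s_n^2$, the bound for $\kappa^2$ from \cite[Theorem 8]{JL11}. For $n\ge3$, Theorem \ref{range} with $p=n-1$ is at least as sharp as any bound based on $\|x\|$ and the two smallest singular values of each matrix, such as those in \cite{JL13}.

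We now determine how wide the range in Theorem \ref{range} can be.

\begin{theorem}\label{ratio}
Let $2\le p\le n$ and
\[
\theta=\frac{\sigma_p^2+\sigma_{n+1}^2}{\sigma_p^2-\sigma_{n+1}^2},\qquad
\chi=\frac{2\theta}{1+\sqrt{1+4\theta(\theta-1)/\Theta}} .
\]
Then
\[
\frac{\mu^+}{\mu^-}\le\chi\le\min\{\theta,\sqrt\Theta\}.
\]
For all $n$, $p$, $\theta>1$ and $\Theta\ge1$ there are data with $\mu^+/\mu^-=\chi$.
\end{theorem}

\begin{proof}
The number $\chi$ is the positive root of $(\theta-1)y^2/\Theta+y=\theta$. Evaluating the left-hand side at $y=1$, $\theta$ and $\sqrt\Theta$ shows that $1\le\chi\le\min\{\theta,\sqrt\Theta\}$.

For the inequality we may assume $R>1$. Put $\ell=\lambda_p$, so that $\theta=1+\gamma/\ell$, and let
\[
y=\frac\Theta R,\qquad
\omega=\frac{\phi(R\ell)}{R\phi(\ell)}=\frac{\theta}{1+(\theta-1)y/\Theta}>1 .
\]
As a function of $y$, the last fraction is decreasing and has the fixed point $\chi$. So $\min\{y,\omega\}\le\chi$, and it suffices to prove $\mu^+\le y\mu^-$ and $\mu^+\le\omega\mu^-$.

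By (\ref{f}), $1+\sum_iw_i^+=y$. Lemma \ref{secular} then gives $\mu^+\le ys_n^2\le y\mu^-$.

Next put $\bar\nu=1/\mu^+$ and $\nu=\omega\bar\nu$. We must show that $\mu^-\nu\ge1$. This is clear if $\nu\ge\phi(\lambda_n)$, so assume $\bar\nu<\nu<\phi(\lambda_n)$. Write $\phi_i=\phi(\lambda_i)$. Lemma \ref{secular} for $\LL^+$ gives
\begin{equation}\label{barnu}
\sum_{i\ge p}\frac{w_i^+}{\phi_i-\bar\nu}=\frac1{\bar\nu}.
\end{equation}
Let $N^-$ be the function (\ref{N}) of $\LL^-$. Inserting the weights from Lemma \ref{weights}, we find
\begin{equation}\label{Nminus}
(\phi(R\ell)-\nu)N^-(\nu)=\phi(R\ell)-R\nu-R\nu\sum_{i\ge p}w_i^+\Bigl[1+\tau_i\frac{\phi(R\ell)-\phi_i}{\phi_i-\nu}\Bigr].
\end{equation}
Since $\ell=(1-\tau_i)\lambda_i+\tau_iR\ell$ and $\phi$ is convex,
\[
\tau_i(\phi(R\ell)-\phi_i)\ge\phi(\ell)-\phi_i\ge0 .
\]
The bracket in (\ref{Nminus}) is therefore at least
\[
1+\frac{\phi(\ell)-\phi_i}{\phi_i-\bar\nu}=\frac{\phi(\ell)-\bar\nu}{\phi_i-\bar\nu}.
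\]
By (\ref{barnu}), the right-hand side of (\ref{Nminus}) is at most
\[
\phi(R\ell)-R\nu-R\omega(\phi(\ell)-\bar\nu)=\phi(R\ell)-R\omega\phi(\ell)=0 .
\]
Thus $N^-(\nu)\le0$, and $\mu^-\nu\ge1$ by Lemma \ref{secular}.

For equality, take $\lambda_p=\hl_p=\dots=\lambda_n=\gamma/(\theta-1)$ and $\hl_n=\lambda_n/\chi$. Then $R=\Theta/\chi\ge1$, so the data are admissible. After equal pairs are removed, $\mu^\pm$ are as in the proof of Corollary \ref{three}. The ratios of $\mu^+$ to the two terms in $\mu^-$ are $y$ and $\omega$, and both equal $\chi$.
\end{proof}

{\bf Remark.} The worst-case ratio of the optimal bounds on $\kappa$ is thus exactly $\sqrt\chi$. It is close to one when $\sigma_{n+1}/\sigma_p$ is small. It tends to $(1+\|x\|^2)^{1/4}$ as $\sigma_{n+1}/\sigma_p\to1$. Taking $p=2$, we see that $\|x\|$ and all the singular values except $\sigma_1$ and $\hs_1$ do not determine $\kappa$ within any constant factor.

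\subsection{Sharp bounds for truncated and multidimensional problems}

Here we drop (\ref{generic}) and consider $AX\approx B$ with $B\in\R^{m\times d}$ and $m\ge n+d$. Let $H=[A\ B]$ have singular triplets $(\sigma_i,u_i,v_i)$, $1\le i\le n+d$, and let $\beta_i\in\R^d$ consist of the last $d$ entries of $v_i$. For a truncation level $1\le k\le n$ put
\[
V_1=[v_1,\dots,v_k],\qquad V_2=[v_{k+1},\dots,v_{n+d}],
\]
\[
F=[\beta_1,\dots,\beta_k],\qquad G=[\beta_{k+1},\dots,\beta_{n+d}] .
\]
Assume $\sigma_k>\sigma_{k+1}$ and $\operatorname{rank}G=d$. The minimum norm solution is given by $[X^T\ {-I_d}]^T=-V_2G^\dagger$. Let $\kappa$ be the norm of the derivative of $H\mapsto X$, with Frobenius norms on both sides.

Indices $i$ and $j$ will range over $1\le i\le k<j\le n+d$. Define
\[
s_{ij}=\frac{\sqrt{\sigma_i^2+\sigma_j^2}}{\sigma_i^2-\sigma_j^2},\qquad
\Gamma=GG^T,\qquad g_l=\Gamma^{-1}\beta_l,\qquad C_j=\sum_is_{ij}^2g_ig_i^T ,
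\]
and let $q_{k+1},\dots,q_{n+d}$ be the columns of the projector $I-G^\dagger G$. The numbers $s_{ij}$ are nondecreasing in $i$ and nonincreasing in $j$, so $C_j\succeq C_{j+1}$.

The derivative is known in Kronecker form \cite{GTI,MZW,ZMW}. So are the bound $\kappa\le(1+\|X\|^2)s_{k,k+1}$ and, for $k=n$, a lower bound; the ratio of these two bounds is unbounded. See \cite[Section 2.1]{LJW} for a summary. We rederive the derivative in the form we need.

\begin{lemma}\label{deriv}
For a $k\times(n+d-k)$ matrix $E=(E_{ij})$, let $Z=(s_{ij}E_{ij})$ and
\[
T_1E=ZG^\dagger,\qquad T_2E=G^\dagger FZG^\dagger,\qquad T_3E=(I-G^\dagger G)Z^TF^T\Gamma^{-1}.
\]
Then $\kappa^2=\max_{\|E\|_F\le1}\bigl(\|T_1E\|_F^2+\|T_2E\|_F^2+\|T_3E\|_F^2\bigr)$.
\end{lemma}

\begin{proof}
The spectral projector $\Pi=V_2V_2^T$ of $H^TH$ is smooth near $H$. Denote by a dot the derivative in a direction $\dot H$. Differentiating $\Pi^2=\Pi$ and $H^TH\Pi=\Pi H^TH$ gives
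\[
\dot\Pi=-V_1ZV_2^T-V_2Z^TV_1^T,\qquad
Z_{ij}=\frac{\sigma_iu_i^T\dot Hv_j+\sigma_ju_j^T\dot Hv_i}{\sigma_i^2-\sigma_j^2}.
\]
The matrices $u_iv_j^T$ and $u_jv_i^T$ form an orthonormal system. Hence, as $\dot H$ ranges over the unit ball, $Z$ ranges over exactly the matrices $(s_{ij}E_{ij})$ with $\|E\|_F\le1$.

With $J=[0\ I_d]^T$ we have $\Gamma=J^T\Pi J$ and $[X^T\ {-I_d}]^T=-\Pi J\Gamma^{-1}$. Therefore
\[
\begin{bmatrix}\dot X\\0\end{bmatrix}
=-\dot\Pi J\Gamma^{-1}+\Pi J\Gamma^{-1}J^T\dot\Pi J\Gamma^{-1}
=V_1(T_1E)-V_2(T_2E)+V_2(T_3E).
\]
The three terms have mutually orthogonal column spaces.
\end{proof}

Define
\begin{align*}
c_1&=\Bigl\|\sum_js_{kj}^2g_jg_j^T\Bigr\|, &
c_2&=\Bigl\|\sum_jg_jg_j^T\otimes\Gamma^{1/2}C_j\Gamma^{1/2}\Bigr\|,\\
c_3&=\Bigl\|\sum_{j\le k+d}q_jq_j^T\otimes C_j\Bigr\|, &
c_4&=\|C_{k+d+1}\| ,
\end{align*}
with $c_3=c_4=0$ if $k=n$. The vectors $q_j$ in $c_3$ span a space of dimension at most $d$. So each $c_l$ is the norm of a symmetric matrix of order at most $d^2$, whatever the size of $A$.

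\begin{theorem}\label{general}
We have
\[
\max\{c_1,c_2,c_3,c_4\}\le\kappa^2\le c_1+c_2+c_3+c_4 .
\]
If $d=1$, then also $\max\{c_0,c_1\}\le\kappa^2\le c_0+c_1$, where
\[
c_0=(1+\|X\|^2)^2\sum_{i\le k}s_{i,k+1}^2\beta_i^2,\qquad
c_1=(1+\|X\|^2)^2\sum_{j>k}s_{kj}^2\beta_j^2 .
\]
Thus $\kappa$ is determined within a factor $2$ in all cases, and within $\sqrt2$ if $d=1$ or $k=n$.
\end{theorem}

\begin{proof}
By Lemma \ref{deriv}, $\max_l\|T_l\|^2\le\kappa^2\le\sum_l\|T_l\|^2$. Row $i$ of $T_1E$ is $\sum_js_{ij}E_{ij}g_j^T$, so
\[
\|T_1\|^2=\max_i\Bigl\|\sum_js_{ij}^2g_jg_j^T\Bigr\|=c_1 .
\]
Since $(G^\dagger)^TG^\dagger=\Gamma^{-1}$, we have $\|T_2E\|_F=\|\sum_{i,j}s_{ij}E_{ij}\Gamma^{1/2}g_ig_j^T\|_F$. This gives $\|T_2\|^2=c_2$.

If $k=n$, then $T_3=0$. Otherwise $T_3E=\sum_{i,j}s_{ij}E_{ij}q_jg_i^T$, so $\|T_3\|^2=\|W\|$ with $W=\sum_jq_jq_j^T\otimes C_j$. The terms of $W$ are positive semidefinite. Those with $j>k+d$ have a sum of norm at most $c_4$, because $C_j\preceq C_{k+d+1}$ and $\sum_jq_jq_j^T\preceq I$. Hence $c_3\le\|W\|\le c_3+c_4$.

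Now choose a unit vector $y$ with $Gy=0$ that is supported on the indices $k+1,\dots,k+d+1$. Then $q_j^Ty=y_j$, and for every unit vector $a\in\R^d$,
\[
\|W\|\ge(y\otimes a)^TW(y\otimes a)=\sum_jy_j^2\,a^TC_ja\ge a^TC_{k+d+1}a .
\]
Thus $\|W\|\ge c_4$, which completes the first claim.

For $d=1$ we have $\Gamma^{-1}=1+\|X\|^2$ and $\|T_2E\|=\|G^\dagger GZ^TF^T\Gamma^{-1}\|$. Consequently $\|T_2E\|^2+\|T_3E\|^2=\|Z^TF^T\Gamma^{-1}\|^2$. The maximum of this quantity over $\|E\|_F\le1$ is $\max_jC_j=C_{k+1}=c_0$, and Lemma \ref{deriv} gives the second claim.
\end{proof}

{\bf Remark.} For $d=1$ and $k=n$, this splitting into orthogonal parts is a variant of the one in \cite[Proposition 1]{JL11}. In that case the gain from $4$ to $\sqrt2$ comes simply from combining squared norms.

\section{Numerical examples}

The figures below come from evaluating the formulas above; no new computer experiments are reported.

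{\bf Example 1.} For the three Toeplitz problems in \cite[Table 1]{JL11}, the published values of $\rho=\sigma_{n+1}/\sigma_n$ and $\hat\rho=\sigma_{n+1}/\hs_n$ already control our bounds. The ratio of the bounds on $\kappa$ in (\ref{threeineq}) is at most $\sqrt{(1+\rho^2)/(1-\rho^2)}$. That in (\ref{asym}) is at most $1+(\hat\rho^{-2}-1)/(\rho^{-2}-1)^2$. The table lists the ratios of upper to lower bounds, allowing for rounding in the published values.

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$m$&$\rho$&$1-\hat\rho$&\cite[Theorem 10]{JL11}&(\ref{threeineq})&(\ref{asym})\\\hline
100&0.981&$7.85\times10^{-9}$&29&$\le7.4$&$\le1.00002$\\
300&0.995&$2.05\times10^{-8}$&55&$\le15$&$\le1.0006$\\
500&0.998&$5.66\times10^{-8}$&83&$\le26$&$\le1.013$\\\hline
\end{tabular}
\end{center}

{\bf Example 2.} Take $\Theta=\gamma=10^8$, $\hl_n=10^{-4}$ and $\lambda_2=\hl_2=\dots=\lambda_n=1$. By Theorem \ref{range}, problems with these data have condition numbers ranging from about $10^8$ to about $10^{10}$, although they differ in no singular value except $\sigma_1$ and $\hs_1$. Once the single number $\hat v_n^Tx$ is known, Theorem \ref{main} locates $\kappa$ within a factor $\sqrt2$.

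\section{Concluding remarks}

For the standard TLS problem we have found the exact range of the condition number under two kinds of partial information. With one singular vector, the best uniform factor is $\sqrt2$. With singular values and $\|x\|$ alone, it is $(1+\|x\|^2)^{1/4}$. We do not claim that the constants in Theorem \ref{general} are optimal. All the results concern exact data, and the effect of errors in computed singular values and vectors has not been analyzed.

\appendix
\section{TLS problems with prescribed data}

\begin{lemma}\label{realize1}
Let $m>n$, $\sigma>0$ and $x\in\R^n$, and let $P\in\R^{n\times n}$ be positive definite. There is an $m\times n$ problem satisfying (\ref{generic}) with $\sigma_{n+1}=\sigma$, solution $x$ and $A^TA-\sigma^2I=P$. Its numbers $\lambda_i$ are the eigenvalues of $P(I+xx^T)$.
\end{lemma}

\begin{proof}
Choose $[A\ b]$ with Gram matrix $\sigma^2I+[I\ x]^TP[I\ x]$. The second term is positive semidefinite, and its null space is spanned by $[x^T\ {-1}]^T$. Its nonzero eigenvalues are those of $P[I\ x][I\ x]^T$.
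\end{proof}

The next lemma is the classical converse of the interlacing theorem \cite{FP}, adapted to our setting.

\begin{lemma}\label{realize2}
Every list (\ref{list}) admits numbers $w_i\ge0$ satisfying the identity for $f$ in (\ref{f}). For any such numbers, any $\sigma>0$ and any $m>n$, there is an $m\times n$ problem satisfying (\ref{generic}) with $\sigma_{n+1}=\sigma$, this list and these weights.
\end{lemma}

\begin{proof}
Cancel the common factors in $f$ and give weight zero to the cancelled $\lambda_i$. The remaining zeros and poles interlace strictly. Partial fractions then give (\ref{f}) with
\[
w_i=\Bigl(\frac{\lambda_i}{\hl_i}-1\Bigr)\prod_{j\ne i}\frac{1-\lambda_i/\hl_j}{1-\lambda_i/\lambda_j}>0,
\]
where the indices refer to the reduced list.

Given weights, let $\alpha=(1+\sum_iw_i)^{-1/2}$ and choose an orthogonal $V$ with last row $\alpha[\sqrt{w_1},\dots,\sqrt{w_n},-1]$. Let $[A\ b]$ have these right singular vectors and the singular values $\sqrt{\lambda_1+\sigma^2},\dots,\sqrt{\lambda_n+\sigma^2},\sigma$. Since $\alpha\ne0$, the block $V_{11}$ is invertible. So $A^TA-\sigma^2I=V_{11}\Lambda V_{11}^T$ is positive definite, and (\ref{generic}) holds. By Lemma \ref{secular}, this problem has the prescribed function $f$, and hence the prescribed $\hl_i$.
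\end{proof}

\begin{thebibliography}{99}
\bibitem{BG} M. Baboulin and S. Gratton, A contribution to the conditioning of the total least-squares problem, SIAM J. Matrix Anal. Appl. 32 (2011), 685--699.
\bibitem{DWX} H.-A. Diao, Y. Wei and P. Xie, Small sample statistical condition estimation for the total least squares problem, Numer. Algorithms 75 (2017), 435--455.
\bibitem{FP} K. Fan and G. Pall, Imbedding conditions for Hermitian and normal matrices, Canad. J. Math. 9 (1957), 298--304.
\bibitem{Golub} G. H. Golub, Some modified matrix eigenvalue problems, SIAM Rev. 15 (1973), 318--334.
\bibitem{GV} G. H. Golub and C. F. Van Loan, An analysis of the total least squares problem, SIAM J. Numer. Anal. 17 (1980), 883--893.
\bibitem{GTI} S. Gratton, D. Titley-Peloquin and J. Tshimanga Ilunga, Sensitivity and conditioning of the truncated total least squares solution, SIAM J. Matrix Anal. Appl. 34 (2013), 1257--1276.
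\bibitem{JL11} Z. Jia and B. Li, A contribution to the condition number of the total least squares problem, arXiv:1101.2342, 2011.
\bibitem{JL13} Z. Jia and B. Li, On the condition number of the total least squares problem, Numer. Math. 125 (2013), 61--87; arXiv:1110.0166.
\bibitem{LJ} B. Li and Z. Jia, Some results on condition numbers of the scaled total least squares problem, Linear Algebra Appl. 435 (2011), 674--686.
\bibitem{LJW} Q. Liu, Z. Jia and Y. Wei, A contribution to condition numbers of the multidimensional total least squares problem with linear equality constraint, arXiv:2012.09534, 2020.
\bibitem{MZW} L. Meng, B. Zheng and Y. Wei, Condition numbers of the multidimensional total least squares problems having more than one solution, Numer. Algorithms 84 (2020), 887--908.
\bibitem{WLY} S. Wang, H. Li and H. Yang, A note on the condition number of the scaled total least squares problem, arXiv:1708.00557, 2017.
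\bibitem{ZMW} B. Zheng, L. Meng and Y. Wei, Condition numbers of the multidimensional total least squares problem, SIAM J. Matrix Anal. Appl. 38 (2017), 924--948.
\bibitem{ZLWQ} L. Zhou, L. Lin, Y. Wei and S. Qiao, Perturbation analysis and condition numbers of scaled total least squares problems, Numer. Algorithms 51 (2009), 381--399.
\end{thebibliography}

\end{document}
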